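\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumitem,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\con}{\boldsymbol{\alpha}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\rew}{\mathrm{rew}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\dis}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{Almost Every Budget Is Easy:\\ Tight Approximation of Budgeted Combinatorial Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
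Multi-agent contracts with combinatorial actions and submodular rewards admit a constant-factor approximation, but once payments are subject to a budget, no finite factor is achievable with polynomially many queries (Feldman, Gal-Tzur, Ponitka and Schlesinger, ITCS 2026). We show that on \emph{every} instance this hardness is confined to a small set of budgets. We give a deterministic poly-time algorithm, using value and demand queries, that never exceeds the budget and achieves an $O(1/\delta)$-approximation to profit, welfare, or reward for all but a $\delta$-fraction of budgets. The bound depends on no other parameter of the instance, and it is optimal. In the same sense, the unbudgeted guarantees for XOS and subadditive rewards carry over to almost every budget. We also determine what is possible at an arbitrary budget $B$ if the principal may spend $(1+\eps)B$. With demand queries, the optimal ratio is $\Theta(1/\eps)$ for reward and $\Theta(1+(1-B)/\eps)$ for profit and welfare. With value queries alone it is $\Theta(1/\eps^2)$ for fixed $B<1$, and without overspending almost every budget is hard.
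\end{abstract}

\section{Introduction}

A principal who cannot observe effort must pay for results. When the results are produced by a team, each member's incentives also depend on what the others do \cite{Hol82}. Algorithmic contract design asks when good payment schemes for such teams can be found efficiently \cite{BFNW12,DEFK23}; see \cite{Fel25} for a survey.

We work in the multi-agent combinatorial-actions model of \cite{DEFK25}. Each of $n$ agents chooses a set $S_i$ of costly actions, and a project worth $1$ succeeds with probability $f(S_1\cup\dots\cup S_n)$. The principal promises agent $i$ a share $\alpha_i$ of the proceeds, and the agents play an equilibrium of the resulting game. Think of a studio that offers royalties to the developers of a game. Typically only part of the revenue is available for royalties, so the shares must satisfy a \emph{budget constraint} $\sum_i\alpha_i\le B$.

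This constraint appears to change the problem completely. For submodular $f$, the optimal profit can be approximated within a constant when there is no budget \cite{DEFK25}. The same is true under a budget if each agent only decides whether to work \cite{FGPS25,AHT25}. Yet Feldman, Gal-Tzur, Ponitka and Schlesinger \cite{FGPS26a} proved that, for each $B\in(0,1)$, combinatorial actions rule out \emph{every} finite approximation factor. They recover a constant factor by assuming that $f$ is gross substitutes. This assumption excludes common models of overlapping work, such as coverage functions.

Their hard instances are tailored to the budget. In applications, however, the budget is often a rough figure, fixed for reasons that have little to do with the fine structure of $f$. We therefore reverse the quantifiers and ask: \emph{for a fixed instance, how many budgets can be hard?}

\subsection{Our Results}

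We consider the three standard objectives: profit, welfare, and reward. Table~\ref{tab:results} summarizes our bounds for submodular rewards.

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
& \multicolumn{2}{c}{Value and demand queries} & Value queries\\
\cmidrule(lr){2-3}
& Reward & Profit, welfare & All three objectives\\
\midrule
Every budget \cite{FGPS26a} & unbounded & unbounded & unbounded\\
All but a $\delta$-fraction of budgets & $\Theta(1/\delta)$ & $\Theta(1/\delta)$ & unbounded\\
Every budget, spending $(1+\eps)B$ & $\Theta(1/\eps)$ & $\Theta(1+(1-B)/\eps)$ & $\Theta(1/\eps^2)$ $(\star)$\\
\bottomrule
\end{tabular}
\caption{Optimal approximation ratios for submodular rewards. In the first two rows the budget is never exceeded. $(\star)$ For profit and welfare, $B<1$ is fixed and $\eps\to0$.}
\label{tab:results}
\end{table}

\paragraph{Almost Every Budget.}
Our main result is that no submodular instance has many hard budgets.

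\begin{maintheorem}[Almost Every Budget Is Easy; Theorem~\ref{thm:main} and Corollary~\ref{cor:tight}]\label{m:main}
For submodular $f$, there is a deterministic poly-time algorithm, using value and demand queries, that always returns a budget-feasible contract together with a pure Nash equilibrium, and has the following guarantee. For every instance and every $\delta\in(0,1)$, there is a set of budgets of Lebesgue measure at most $\delta$ outside of which it achieves an $O(1/\delta)$-approximation to the chosen objective. No randomized algorithm with polynomially many queries achieves $o(1/\delta)$.
\end{maintheorem}

Thus every instance has a constant-factor approximation at $99\%$ of all budgets. There is no additive error, and no dependence on the number of agents, the number of actions, or the range of the rewards. The guarantee holds even against the best coarse correlated equilibrium. It also holds for arbitrary menus of action sets with arbitrary costs, given access to a single agent's best responses.

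\paragraph{Beyond Submodular Rewards.}
The structural fact behind Theorem~\ref{m:main} uses only subadditivity, so it applies throughout the complement-free hierarchy.

\begin{maintheorem}[XOS and Subadditive Instances; Lemma~\ref{lem:beyond} and Theorem~\ref{thm:main}]\label{m:beyond}
For any class of XOS rewards, a deterministic $\gamma$-approximation to unbudgeted profit yields, with demand queries, an $O(\gamma/\delta)$-approximation to each objective at all but a $\delta$-fraction of budgets. For subadditive rewards, the ratio $O(\sqrt n/\delta)$ is achievable at all but a $\delta$-fraction of budgets.
\end{maintheorem}

With combinatorial actions, a reduction from the budgeted to the unbudgeted problem was previously known for gross substitutes \cite{FGPS26a}. For subadditive rewards, $\Theta(\sqrt n)$ is the optimal ratio without a budget \cite{DEFK23,EFMS26}.

\paragraph{Every Budget, with Slack.}
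The remaining budgets can be handled by overspending slightly.

\begin{maintheorem}[Budget Slack; Theorems~\ref{thm:slack} and~\ref{thm:demandlb}]\label{m:slack}
Let $f$ be submodular, and suppose the algorithm may spend $(1+\eps)B<1$ while competing with budget $B$. With value and demand queries, the optimal ratio is $\Theta(1/\eps)$ for reward, and $\Theta(1+(1-B)/\eps)$ for profit and welfare.
\end{maintheorem}

The last formula connects the two earlier results on this model. It diverges as $\eps\to0$ with $B<1$ fixed, as in \cite{FGPS26a}, and it is constant once $1-B=O(\eps)$, as in \cite{DEFK25}. We also settle the other two objectives at $B=1$: welfare has a constant-factor approximation, and reward has none (Corollary~\ref{cor:one}).

\paragraph{Value Queries.}
Slack also makes demand queries unnecessary, at a quadratic price. Restricting to typical budgets does not.

\begin{maintheorem}[Value Queries; Theorems~\ref{thm:valueub}, \ref{thm:valuelb} and~\ref{thm:valuemost}]\label{m:value}
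For submodular $f$, value queries suffice to compute a contract that spends at most $(1+\eps)B\le1$ and achieves an $O(1/\eps^2)$-approximation to reward in every equilibrium. This ratio is optimal. Without slack, every algorithm that makes polynomially many value queries has instances on which its ratio is arbitrarily large at all but an arbitrarily small fraction of budgets.
\end{maintheorem}

All our bounds are tight up to constant factors only. The constants are large, and we have not optimized them.

\subsection{Our Techniques}

\paragraph{Why Slack Is Not Enough.}
The $O(1/\eps)$ upper bound for reward is easy to anticipate. Against pure equilibria it follows by dividing all costs by $(1+\eps)B$ and running the profit algorithm of \cite{DEFK25}. One might try to deduce Theorem~\ref{m:main} by arguing that the optima at budgets $B$ and $(1+\eps)B$ are comparable for most $B$. This is false, since the optimum can double on each of arbitrarily many short intervals. We have to identify what causes such growth.

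\paragraph{Approximate Best-Response Monotonicity.}
The obstacle found in \cite{FGPS26a} is that an agent may do less when his teammates are dismissed. We bound the cost of preventing this. If the teammates produce reward $H$ and the agent produces $F$, then raising his share by a factor $1+O(H/F)$ makes him produce $F/2$ on his own.

Apply this to the best-paid agent in an optimal contract. Each of his teammates receives at most half the budget, and this leaves enough room to approximate their reward $H$ by a greedy algorithm. Single-agent contracts can be evaluated directly. So if the optimum at budget $B$ is about $2^jH$ and both options fail, then $B$ lies within $O(2^{-j})$ of the first share at which a single agent produces about $2^jH$. There may be arbitrarily many such thresholds, but the lengths of these intervals form a geometric series. This is why the bound on hard budgets does not depend on the instance.

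\paragraph{Lower Bounds.}
For demand queries we adapt the construction of \cite{FGPS26a}, in which a hidden team steers one agent away from a cheap action. We make it withstand a larger budget, even when the algorithm outputs only a contract and is credited with its best pure equilibrium. For value queries, hiding one valuable set of actions yields only $\Omega(1/\eps)$. To obtain $\Omega(1/\eps^2)$, we also hide in every other agent a set of value $O(\eps^2)$ that makes him abandon his remaining work.

\subsection{Related Work}

\paragraph{Combinatorial Contracts.}
The model of \cite{DEFK25} combines the single-agent model of \cite{DEFK21} with the binary-actions model of \cite{BFNW12,DEFK23}. We use several ideas from \cite{DEFK25}: the potential function, scaling up shares to secure a good equilibrium, and treating a dominant agent separately. That paper also handles instances with no large agent using value queries, and Lemma~\ref{lem:team} is a variant suited to our setting. Comparisons with coarse correlated equilibria appear in \cite{DEFK25b}. For XOS rewards, no constant factor is possible even without a budget \cite{FGPS26b}. The subadditive part of Lemma~\ref{lem:beyond} adapts the block argument of \cite{EFMS26}.

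\paragraph{Contracts under Budget Constraints.}
Budgets were studied for binary actions in \cite{FGPS25,AHT25} and for combinatorial actions in \cite{FGPS26a}, which is the work closest to ours. Our results extend to the BEST objectives of \cite{FGPS25,FGPS26a} with an additional factor $1/(1-B)$; see Section~\ref{sec:guarantees}.

\paragraph{Beyond Worst-Case Budgets.}
Guarantees for most values of a resource go back to Young's loosely competitive caching \cite{You02}. Rubinstein and Zhao \cite{RZ22} introduced budget-smoothed analysis and used it to improve the constant factor for submodular maximization. In our setting, the same change of viewpoint turns an unbounded ratio into a constant. The bounds for value queries build on the maximization of a submodular function minus a cost \cite{HFWK19} and on the hidden-set technique of \cite{MSV08}.

\section{Model and Preliminaries}

\subsection{The Multi-Agent Combinatorial-Actions Setting}

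Agent $i\in[n]$ owns a finite set $T_i$ of actions. These sets are disjoint, and their union is $T$. The agent chooses a set $S_i$ from a \emph{menu} $\mathcal M_i\subseteq 2^{T_i}$ and pays $c_i(S_i)\ge0$. Every menu contains $\emptyset$, and $c_i(\emptyset)=0$. In the \emph{standard model} of \cite{DEFK25,FGPS26a}, $\mathcal M_i=2^{T_i}$ and $c_i$ is additive. All our lower bounds are in the standard model.

We identify a profile with $S=\bigcup_iS_i$, and write $S_{-i}=S\setminus S_i$ and $S_G=\bigcup_{i\in G}S_i$. The reward function $f:2^T\to[0,1]$ is monotone, with $f(\emptyset)=0$. Let $f(R\mid Z)=f(R\cup Z)-f(Z)$. The function $f$ is \emph{submodular} if $f(R\mid Z)$ is nonincreasing in $Z$, \emph{XOS} if it is a maximum of nonnegative additive functions, and \emph{subadditive} if $f(R\cup Z)\le f(R)+f(Z)$. Each class is contained in the next.

\paragraph{Contracts and Equilibria.}
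A contract is a vector $\con\in[0,1]^n$, with total $|\con|=\sum_i\alpha_i$. A random profile $S$ is a \emph{coarse correlated equilibrium} (CCE) of $\con$ if
\begin{equation}\label{eq:cce}
\alpha_i\,\E f(S)-\E c_i(S_i)\ \ge\ \alpha_i\,\E f(R\cup S_{-i})-c_i(R)
\qquad\text{for all } i\in[n],\ R\in\mathcal M_i.
\end{equation}
A \emph{pure equilibrium} is a deterministic CCE.

\paragraph{Oracles.}
A \emph{value query} returns $f(S)$. A \emph{demand query} returns a maximizer of $f(S)-\sum_{j\in S}p_j$ for given prices $p$. A \emph{best-response query} takes an agent $i$, a share $b>0$, and a set $Z\subseteq T\setminus T_i$. It returns a maximizer $R\in\mathcal M_i$ of $b f(R\mid Z)-c_i(R)$, together with its cost. For explicitly listed menus this needs only value queries. In the standard model it is one demand query: price agent $i$'s actions at their costs divided by $b$, the actions of $Z$ at $0$, and all other actions at $2$.

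Let $R_i(b)$ be the best response returned for $Z=\emptyset$, and define
\[
\rho(b)=\max_{i\in[n]}f(R_i(b)).
\]
Adding the optimality conditions at shares $b<b'$ gives $(b'-b)\bigl(f(R_i(b'))-f(R_i(b))\bigr)\ge0$, so $\rho$ is nondecreasing. For $b\le1$, the \emph{solo contract} $(i,b)$ pays $b$ to agent $i$ and nothing to the others. The profile $R_i(b)$, with all others idle, is a pure equilibrium of it.

\subsection{Objectives and Benchmarks}

The \emph{reward} of a CCE is $\E f(S)$, its \emph{welfare} is $\E f(S)-\sum_i\E c_i(S_i)$, and its \emph{profit} is $(1-|\con|)\E f(S)$. For each such objective $\varphi$, let $\OPT_\varphi(B)$ be the supremum of $\varphi$ over all contracts with $|\con|\le B$ and all their CCEs. Our algorithms compete with this benchmark. Our lower bounds hold already against the best pure equilibrium. In them, the algorithm outputs only a contract and is credited with its best pure equilibrium.

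We record two basic facts.

\begin{lemma}[Equilibrium Costs]\label{lem:cost}
Let $S$ be a CCE of $\con$, and let $w_i=\E f(S_i\mid S_{-i})$. Then $\E c_i(S_i)\le\alpha_iw_i$. If $f$ is subadditive, then $w_i\le\E f(S_i)$. If $f$ is XOS, then $\sum_{i\in G}w_i\le\E f(S_G)$ for every $G\subseteq[n]$.
\end{lemma}
\begin{proof}
The first claim is \eqref{eq:cce} with $R=\emptyset$, and the second is immediate. For the third, fix a realization $S$ and an additive $a\le f$ with $a(S)=f(S)$. Then $f(S_i\mid S_{-i})\le a(S)-a(S_{-i})=a(S_i)$. The sum over $G$ is therefore at most $a(S_G)\le f(S_G)$.
\end{proof}

In particular, profit $\le$ welfare $\le$ reward in every CCE. For a contract $\con$ and a profile $R$ in which all unpaid agents are idle, define the potential
\[
\Phi_{\con}(R)=f(R)-\sum_{i:\,\alpha_i>0}c_i(R_i)/\alpha_i.
\]
Part (i) below is from \cite{DEFK25}, and part (ii) is the usual smoothness argument \cite{Vet02,Rou15}.

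\begin{lemma}[Potential]\label{lem:pot}
(i) Every maximizer of $\Phi_{\con}$ is a pure equilibrium with reward at least $\max\Phi_{\con}$. In the standard model, one demand query finds a maximizer.
(ii) If $f$ is submodular, every CCE of $\con$ has reward at least $\frac12\max\Phi_{\con}$.
\end{lemma}
\begin{proof}
(i) A deviation by a paid agent $i$ changes his utility by $\alpha_i$ times the change in $\Phi_{\con}$. For an unpaid agent, being idle is optimal. In the standard model, $\Phi_{\con}$ is $f$ minus additive prices.

(ii) Let $S$ be a CCE and let $R$ maximize $\Phi_{\con}$. For each paid agent, \eqref{eq:cce} and submodularity give $w_i\ge\E f(R_i\mid S)-c_i(R_i)/\alpha_i$. Also $\sum_if(R_i\mid S)\ge f(R)-f(S)$. Summing and applying Lemma~\ref{lem:cost} gives $\E f(S)\ge\Phi_{\con}(R)-\E f(S)$.
\end{proof}

\section{Hard Budgets Are Rare}\label{sec:rare}

Throughout this section $f$ is subadditive. The \emph{lead agent} $\ell$ of a contract is the agent with the largest share, with ties broken by index. If $|\con|\le B$, every other agent has share at most $B/2$. For $B>0$, define
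\[
H(B)=\sup\bigl\{\E f(S_{-\ell}) : |\con|\le B,\ S\text{ is a CCE of }\con\bigr\}.
\]
This function is nondecreasing. We show that $\rho$ and $H$ together bound the optimum at almost every budget.

\begin{lemma}[Approximate Best-Response Monotonicity]\label{lem:mono}
Let $S$ be a CCE of $\con$. For every agent $i$ and every $b>\alpha_i$,
\[
f(R_i(b))\ \ge\ \E f(S_i)-\frac{\alpha_i}{b-\alpha_i}\,\E f(S_{-i}).
\]
\end{lemma}
\begin{proof}
Write $R=R_i(b)$, $F=\E f(S_i)$, $h=\E f(S_{-i})$ and $C=\E c_i(S_i)$. Then
\begin{align*}
\alpha_i(F+h)-C&\ge\alpha_if(R)-c_i(R)&&\text{(by \eqref{eq:cce}, subadditivity and monotonicity),}\\
bf(R)-c_i(R)&\ge bF-C&&\text{(since $R$ is a best response at share $b$).}
\end{align*}
Adding the two inequalities gives $(b-\alpha_i)f(R)\ge(b-\alpha_i)F-\alpha_ih$.
\end{proof}

\begin{corollary}\label{cor:split}
For all $B,\eta>0$, we have $\OPT_\rew(B)\le\rho((1+\eta)B)+(1+1/\eta)H(B)$.
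\end{corollary}
\begin{proof}
Use $f(S)\le f(S_\ell)+f(S_{-\ell})$, and apply Lemma~\ref{lem:mono} to the lead agent with $b=(1+\eta)B$.
\end{proof}

\begin{definition}[Exceptional Budgets]
A budget $B$ is \emph{$K$-exceptional} if
\[
\OPT_\rew(B)>K\cdot\max\{\rho(B),\,H(1.1B)\}.
\]
\end{definition}

All three functions are monotone, so the set of $K$-exceptional budgets is measurable.

\begin{theorem}[Exceptional Budgets Are Rare]\label{thm:rare}
For every instance with subadditive $f$, every $K\ge8$, and every $\bar B\in(0,1]$, the $K$-exceptional budgets in $(0,\bar B]$ have measure at most $176\bar B/K$.
\end{theorem}
\begin{proof}
Partition $(0,\bar B]$ into countably many intervals $J=(B_0,1.1B_0]$. It suffices to show that the $K$-exceptional budgets in each $J$ have measure at most $176|J|/K=17.6B_0/K$. Fix $J$ and let $h=H(1.1B_0)$. For all $B\in J$ we have $H(B)\le h\le H(1.1B)$.

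Suppose first that $h=0$. Corollary~\ref{cor:split} gives $\OPT_\rew(B)\le\rho(b)$ for all $B\in J$ and $b>B$. So every exceptional budget in $J$ is a discontinuity of the monotone function $\rho$, and there are only countably many.

Now suppose that $h>0$. For each integer $j$, define the threshold
\[
t_j=\inf\{b>0:\rho(b)\ge2^jh\}.
\]
Let $B\in J$ be $K$-exceptional, and set $X=\OPT_\rew(B)$ and $\eta=4h/X$. Since $X>8h$, we have $(1+1/\eta)h=h+X/4\le X/2$. Corollary~\ref{cor:split} therefore gives $\rho((1+\eta)B)\ge X/2$.

Choose $j$ with $X/4<2^jh\le X/2$. Then
\[
\rho(B)<2^jh\le\rho((1+\eta)B),\qquad \eta\le2^{1-j},\qquad 2^j>K/4.
\]
The first two inequalities imply $B\le t_j\le(1+\eta)B$. Hence $B$ belongs to the interval
\[
\bigl[\,t_j-1.1B_0\cdot2^{1-j},\ t_j\,\bigr],
\]
which depends only on $J$ and $j$. The total length of these intervals, over all $j$ with $2^j>K/4$, is at most $1.1B_0\cdot16/K$, as required.
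\end{proof}

\section{Approximation Algorithms}\label{sec:alg}

The value $\rho(B)$ is attained by a solo contract. In Section~\ref{sec:team} we approximate $H$. In Section~\ref{sec:guarantees} we combine the two and pass from reward to the other objectives.

\subsection{Contracting without the Lead Agent}\label{sec:team}

\begin{definition}[Team Routine]
For $\Gamma\ge1$, a \emph{$\Gamma$-team routine} takes $B\in(0,1.1]$. It returns a number $V\ge H(B)/\Gamma$ and a contract with $|\con|\le5B/6$ that has a pure equilibrium of reward at least $V$.
\end{definition}

In the standard model, each routine below can also output such an equilibrium using demand queries. For submodular $f$ we need only a weak form of best response. Call $R\in\mathcal M_i$ a \emph{$b$-reply} of agent $i$ to $Z\subseteq T\setminus T_i$ if
\begin{equation}\label{eq:reply}
c_i(R)\le bf(R\mid Z)
\qquad\text{and}\qquad
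f(R\mid Z)\ge f(Q\mid Z)-c_i(Q)/b\quad\text{for all }Q\in\mathcal M_i.
\end{equation}
Every best response at share $b$ is a $b$-reply.

In the standard model with submodular $f$, a $b$-reply can be found with value queries. Start with $R=\emptyset$, and repeatedly add any action $j\in T_i\setminus R$ with $bf(\{j\}\mid Z\cup R)\ge c_i(\{j\})$. The first condition follows by telescoping. The second holds because at termination $f(Q\mid Z\cup R)\le c_i(Q)/b$ for every $Q\subseteq T_i$.

\begin{lemma}[Team Routine for Submodular Instances]\label{lem:team}
For submodular $f$, there is a deterministic poly-time $600$-team routine that uses only value queries and replies. Every CCE of its contract has reward at least $V$.
\end{lemma}
\begin{proof}
Let $D=\{jB/(24n):j=1,\dots,16n\}$, whose largest element is $2B/3$. Compute a $(2B/3)$-reply to $\emptyset$ for every agent, and let $u$ be the largest reward among these replies.

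\medskip\noindent\textbf{The routine.}
A \emph{candidate} is a set $G$ of agents with shares $b_i$, action sets $R_i$, and gains $g_i$. The first candidate is the single agent attaining $u$, with share $2B/3$ and gain $u$. For each $\lambda\in\{2^ju/(10B):j=0,\dots,\lfloor\log_2(4n)\rfloor\}$, we build one more candidate, starting from $Z_0=\emptyset$.
\begin{enumerate}[label=(\arabic*)]
\item For $i=1,\dots,n$, compute a $b$-reply $R_{i,b}$ to $Z_{i-1}$ for each $b\in D$, and let $R_{i,0}=\emptyset$. Choose $b_i\in D\cup\{0\}$ to maximize $f(R_{i,b}\mid Z_{i-1})-\lambda b$. Set $R_i=R_{i,b_i}$, $g_i=f(R_i\mid Z_{i-1})$ and $Z_i=Z_{i-1}\cup R_i$. Note that $g_i\ge\lambda b_i$.
\item If $\sum_ib_i\le2B/3$, let $G=\{i:b_i>0\}$. Otherwise, choose $G\subseteq\{i:b_i>0\}$ with $B/3\le\sum_{i\in G}b_i\le2B/3$. Either a single agent or a prefix of the agents has this property.
\end{enumerate}
Take the candidate with the largest total gain $g=\sum_{i\in G}g_i$. Return $V=g/10$ and the contract with $\alpha_i=\frac54b_i$ for $i\in G$ and $\alpha_i=0$ otherwise.

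\medskip\noindent\textbf{Every equilibrium is good.}
Clearly $|\con|\le5B/6$. Submodularity gives $f(R_G)\ge g$, and \eqref{eq:reply} gives $c_i(R_i)/\alpha_i\le\frac45g_i$. Thus $\Phi_{\con}(R_G)\ge g/5$. By Lemma~\ref{lem:pot}, every CCE has reward at least $V$.

\medskip\noindent\textbf{The gain is large.}
Let $S$ be a CCE of a contract $\con^\star$ with $|\con^\star|\le B$ and lead agent $\ell$. Let $F=\E f(S_{-\ell})$, and let $w_i$ be as in Lemma~\ref{lem:cost}. We show that $g\ge F/60$.

For $i\ne\ell$ we have $\alpha_i^\star\le B/2$, so \eqref{eq:reply} and Lemma~\ref{lem:cost} give
\begin{equation}\label{eq:u}
u\ \ge\ \E f(S_i)-\frac{\E c_i(S_i)}{2B/3}\ \ge\ \frac14\,\E f(S_i).
\end{equation}
Hence $F\le4nu$. If $F\le u$, the first candidate suffices. Otherwise, one of the values $\lambda$ satisfies $F/20\le\lambda B\le F/10$. Consider that run.

If $\sum_ib_i>2B/3$, its gain is at least $\lambda B/3\ge F/60$. Otherwise its gain is $f(Z_n)$. For $i\ne\ell$, let $b_i^\star$ be the least element of $D$ that is at least $\frac54\alpha_i^\star$. It exists because $\frac54\alpha^\star_i\le5B/8$, and $\sum_{i\ne\ell}b_i^\star\le5B/4+B/24\le4B/3$. Now
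\begin{align*}
g_i&\ge f(R_{i,b_i^\star}\mid Z_{i-1})-\lambda b_i^\star&&\text{(by the choice of $b_i$)}\\
&\ge\E f(S_i\mid Z_{i-1})-\tfrac45w_i-\lambda b_i^\star&&\text{(by \eqref{eq:reply} and Lemma~\ref{lem:cost})}\\
&\ge\E f(S_i\mid Z_n)-\tfrac45w_i-\lambda b_i^\star&&\text{(by submodularity).}
\end{align*}
Summing over $i\ne\ell$ and using $\sum_{i\ne\ell}w_i\le F$ gives
\[
f(Z_n)\ \ge\ \bigl(F-f(Z_n)\bigr)-\tfrac45F-\tfrac43\lambda B.
\]
So $f(Z_n)\ge F/10-\frac23\lambda B\ge F/30$.
\end{proof}

\begin{lemma}[Team Routines beyond Submodular Instances]\label{lem:beyond}
Consider the standard model.
\begin{enumerate}[label=(\roman*),nosep]
\item Suppose a class of XOS rewards has a deterministic algorithm that, for any costs, finds a contract and a pure equilibrium whose profit is within a factor $\gamma$ of the best such pair. Then one call to this algorithm gives a $75\gamma$-team routine.
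\item For subadditive rewards, value and demand queries give a poly-time $6\lceil\sqrt n\rceil$-team routine.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:beyond}.

\subsection{The Main Algorithm and Its Guarantees}\label{sec:guarantees}

Fix a subadditive instance and a $\Gamma$-team routine. Given an objective $\varphi$ and a budget $B\in(0,1]$, the algorithm returns the contract with the highest score among the following.
\begin{itemize}
\item \emph{The team contract.} Call the routine with parameter $1.1B$, obtaining $V$ and a contract of total at most $11B/12$. Its score is $V$ for reward, and $V/12$ for profit and welfare.
\item \emph{Solo contracts.} Take $(i,b)$ for every agent $i$ and every positive share $b=1-2^j(1-B)$, where $j=0,1,2,\dots$. This includes $b=B$. The score is the value of $\varphi$ at the equilibrium $R_i(b)$.
\end{itemize}
Every candidate is budget-feasible and has a pure equilibrium whose value is at least its score. The number of distinct shares is at most $1+\log_2(1/(1-B))$ for $B<1$, and is one for $B=1$. So the running time is polynomial.

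Let $\ALG_\varphi(B)$ be the highest score. By construction,
\begin{equation}\label{eq:alg}
\ALG_\rew(B)\ge\max\Bigl\{\rho(B),\frac{H(1.1B)}{\Gamma}\Bigr\},
\qquad
\ALG_\varphi(B)\ge\max\Bigl\{(1-B)\rho(B),\frac{H(1.1B)}{12\Gamma}\Bigr\}.
\end{equation}
The next lemma reduces profit and welfare to reward, without losing a factor $1/(1-B)$.

\begin{lemma}[From Reward to Profit and Welfare]\label{lem:obj}
Let $0<B\le B'\le1$. If $\varphi$ is welfare, or if $\varphi$ is profit and $B'<1$, then
\[
\OPT_\varphi(B)\le4\,\ALG_\varphi(B')+3H(B)+2(1-B')\,\OPT_\rew(B).
\]
\end{lemma}
\begin{proof}
Let $S$ be a CCE of $\con$, where $|\con|\le B$, and let $\ell$ be the lead agent. Write $F=\E f(S_\ell)$, $C=\E c_\ell(S_\ell)$ and $h=\E f(S_{-\ell})$. Then $F\le\OPT_\rew(B)$ and $h\le H(B)$.

\medskip\noindent\textbf{Welfare.}
The welfare of $S$ is at most $h+F-C$. Lemma~\ref{lem:cost} gives $C\le B'F$. With $R=R_\ell(B')$,
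\[
F-C=\Bigl(F-\frac C{B'}\Bigr)+(1-B')\frac C{B'}
\le\Bigl(f(R)-\frac{c_\ell(R)}{B'}\Bigr)+(1-B')F.
\]
The term $f(R)-c_\ell(R)/B'$ is at most the welfare of the solo contract $(\ell,B')$, and hence at most $\ALG_\varphi(B')$.

\medskip\noindent\textbf{Profit.}
Let $y=1-\alpha_\ell$. The profit of $S$ is at most $h+yF$. If $y<2(1-B')$ we are done. Otherwise, choose $j\ge0$ so that $y'=2^j(1-B')$ lies in $(y/4,y/2]$. The algorithm tries the share $b=1-y'$, and $b-\alpha_\ell\ge y/2$. Lemma~\ref{lem:mono} gives $F\le f(R_\ell(b))+2h/y$. Therefore
\[
yF\le4y'f(R_\ell(b))+2h\le4\,\ALG_\varphi(B')+2h.\qedhere
\]
\end{proof}

\begin{theorem}[Approximation at Almost Every Budget]\label{thm:main}
For every subadditive instance and every $\delta\in(0,1)$, there is a set $\mathcal E\subseteq(0,1]$ of measure at most $\delta$ such that
\[
\OPT_\varphi(B)\le O(\Gamma/\delta)\cdot\ALG_\varphi(B)
\]
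for all $B\in(0,1]\setminus\mathcal E$ and all three objectives $\varphi$. Moreover, $\mathcal E$ occupies at most a $\delta$-fraction of every interval $(0,\bar B]$.
\end{theorem}
\begin{proof}
Let $K=176/\delta$, and let $\mathcal E$ consist of the $K$-exceptional budgets and the point $1$. Theorem~\ref{thm:rare} bounds its measure. For $B\notin\mathcal E$, \eqref{eq:alg} gives
\[
\OPT_\rew(B)\le K\Gamma\,\ALG_\rew(B)
\qquad\text{and}\qquad
(1-B)\OPT_\rew(B)\le12K\Gamma\,\ALG_\varphi(B).
\]
For profit and welfare, Lemma~\ref{lem:obj} with $B'=B$ now bounds the ratio by $4+36\Gamma+24K\Gamma$.
\end{proof}

Together with Lemmas~\ref{lem:team} and~\ref{lem:beyond}, this proves the upper bounds in Theorems~\ref{m:main} and~\ref{m:beyond}. The algorithm does not need to know $\delta$.

We note two consequences. First, if $B$ is drawn from any density bounded by $\sigma$, then with probability at least $1-\delta$ the ratio is $O(\Gamma\sigma/\delta)$. Second, consider any objective that lies between profit and reward, as all BEST objectives do. At a budget-feasible contract it is at least $1-B$ times the reward. So outside $\mathcal E$, the contract computed for reward approximates it within $O(\Gamma/(\delta(1-B)))$.

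\begin{theorem}[Approximation with Slack]\label{thm:slack}
Let $\eps\in(0,1]$ and $B'=(1+\eps)B<1$. Then
\[
\OPT_\rew(B)\le O(\Gamma/\eps)\cdot\ALG_\rew(B'),
\]
and for profit and welfare,
\[
\OPT_\varphi(B)\le O\bigl(\Gamma\cdot(1+(1-B)/\eps)\bigr)\cdot\ALG_\varphi(B').
\]
\end{theorem}
\begin{proof}
Corollary~\ref{cor:split} gives $\OPT_\rew(B)\le\rho(B')+2H(B)/\eps$. By \eqref{eq:alg}, the ratio for reward is at most $1+2\Gamma/\eps$. Substituting the same bound into Lemma~\ref{lem:obj} and using \eqref{eq:alg}, the ratio for profit and welfare is at most $6+36\Gamma+48\Gamma(1-B')/\eps$.
\end{proof}

\section{Matching Lower Bounds for Demand Queries}\label{sec:demand}

Our lower bounds hide a uniformly random $k$-subset $A$ of an $m$-element set. For any fixed set $Q$ with $|Q|\le s$, a union bound gives
\begin{equation}\label{eq:hide}
\Pr[\,|Q\cap A|\ge t\,]\le\binom st(k/m)^t.
\end{equation}
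By averaging over the algorithm's random bits, it suffices to consider deterministic algorithms on a random instance. We allow $f$ to exceed $1$, since dividing $f$ and all costs by a common constant changes neither equilibria nor ratios. We write $x_+=\max\{x,0\}$.

\begin{theorem}[Lower Bound with Slack]\label{thm:demandlb}
Fix $B\in(0,1]$ and $\eps\in(0,1/20]$. There are distributions over submodular instances of growing size with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Every instance has a contract of total $B$ with a pure equilibrium of reward at least $1$.
\item Any algorithm that makes polynomially many value and demand queries, and spends at most $(1+\eps)B$, has expected reward at most $15\eps$ once the instances are large enough.
\end{enumerate}
Its ratio is thus at least $1/(15\eps)$ for reward, and at least $(1-B)/(15\eps)$ for profit and welfare.
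\end{theorem}

\begin{definition}[Hard Instances]
Let $k$ be even, $m=256k$, and $a=(1-\eps)B$. There are $m$ \emph{helpers}, each with a single action of cost $4\eps^2B/k^2$. One \emph{special agent} has a good action $\good$ of cost $a$ and a distraction $\dis$ of cost $4\eps a$. Given a $k$-set $A$ of helpers, define for each set $Q$ of helpers
\[
v_A(Q)=|Q|,\qquad v_A(Q\cup\{\dis\})=|Q|+k-(|Q\cap A|-k/2)_+.
\]
The reward function is
\[
f_A(S)=\max\bigl\{\one[\good\in S],\,2\eps\one[\dis\in S]\bigr\}
+\frac{4\eps}{k}\min\bigl\{3k,\,v_A(S\setminus\{\good\})\bigr\}.
\]
Let $f_0$ be the same function without the term $(|Q\cap A|-k/2)_+$.
\end{definition}

In $v_A$, the marginal of $\dis$ is positive and nonincreasing in $Q$. A helper's marginal is $1$, except that for a member of $A$ it drops to $0$ once $\dis$ and $k/2$ members of $A$ are present. So $v_A$ is monotone and submodular. Truncation preserves both properties, and the first term of $f_A$ is unit-demand. Hence $f_A$ is monotone and submodular.

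\begin{lemma}\label{lem:goodeq}
The profile $A\cup\{\good\}$ is a pure equilibrium of a contract of total $B$.
\end{lemma}
\begin{proof}
Pay $a$ to the special agent and $\eps B/k$ to each member of $A$. Each member of $A$ has marginal $4\eps/k$ and is indifferent. The other helpers are unpaid. Relative to being idle, the special agent gains $a-a=0$ from $\{\good\}$, gains $4\eps a-4\eps a=0$ from $\{\dis\}$, and gains $(1+2\eps)a-a-4\eps a<0$ from $\{\good,\dis\}$.
\end{proof}

\begin{lemma}\label{lem:badeq}
Let $|\con|\le(1+\eps)B$, and let $P$ be the set of helpers with share at least $\eps B/k$. If $\con$ has a pure equilibrium of reward greater than $14\eps$, then $|P|\le2k$ and $|P\cap A|>k/2$.
\end{lemma}
\begin{proof}
Without $\good$ the reward is at most $2\eps+12\eps$, so the equilibrium contains $\good$. The marginal of $\good$ is at most $1$, so the special agent's share $b$ is at least $a$. This leaves at most $2\eps B$ for the helpers, and hence $|P|\le2k$. A helper's marginal is at most $4\eps/k$, so every working helper belongs to $P$.

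Suppose that $|P\cap A|\le k/2$. Then adding $\dis$ raises the second term of $f_A$ by exactly $4\eps$. The special agent's gains relative to being idle are
\[
U_\good=b-a,\qquad U_\dis=6\eps b-4\eps a,\qquad U_{\good\dis}=(1+4\eps)(b-a).
\]
Using $b\le(1+\eps)B$ and $a=(1-\eps)B$, we obtain
\begin{align*}
U_\dis-U_\good&=(1-4\eps)a-(1-6\eps)b\ge10\eps^2B,\\
U_\dis-U_{\good\dis}&=a-(1-2\eps)b\ge2\eps^2B.
\end{align*}
So he strictly prefers $\{\dis\}$ to both sets that contain $\good$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:demandlb}]
Choose $A$ uniformly at random. Part (i) is Lemma~\ref{lem:goodeq}.

We have $f_A\le f_0$. Strict inequality at a set with helpers $Q$ requires both $|Q\cap A|>k/2$ and $|Q|\le3k$. By \eqref{eq:hide}, for any fixed set this has probability at most $2^{3k}\cdot256^{-k/2}=2^{-k}$.

Let the demand oracle return the lexicographically first maximizer. Suppose it returns $S$ for $f_0$, and $f_A(S)=f_0(S)$. Since $f_A\le f_0$, the maximizers for $f_A$ include $S$ and are all maximizers for $f_0$. So the oracle returns $S$ for $f_A$ as well.

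Run a deterministic algorithm with $q$ queries on $f_0$. This run and its output do not depend on $A$. With probability at least $1-q2^{-k}$, the run on $f_A$ is identical. By \eqref{eq:hide}, the output satisfies the conclusion of Lemma~\ref{lem:badeq} with probability at most $2^{-k}$. Since $f_A\le2$, the expected reward is at most $14\eps+2(q+1)2^{-k}$, which is at most $15\eps$ for large $k$.

Finally, the equilibrium in (i) has profit and welfare at least $1-B$, while the algorithm's profit and welfare are at most its reward.
\end{proof}

\begin{corollary}[Optimality of Theorem~\ref{thm:main}]\label{cor:tight}
Let $\delta\in(0,1/80]$. For every budget-feasible randomized algorithm with polynomially many value and demand queries, there are a submodular instance and a set of budgets of measure at least $\delta$ on which its ratio is at least $1/(240\delta)$. This holds for each of the three objectives.
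\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:demandlb} with $B=1/2$ and $\eps=4\delta$. Run the algorithm on a uniformly random budget from $[B,(1+\eps)B]$, an interval of length $2\delta$. For some fixed $A$, the expected reward is at most $15\eps$. By Markov's inequality, it is at most $30\eps=120\delta$ on at least half of the interval. Throughout the interval, the optimum of each objective is at least $1/2$.
\end{proof}

\begin{corollary}[The Unbudgeted Case]\label{cor:one}
For submodular $f$ and $B=1$, value and demand queries give a poly-time $O(1)$-approximation to welfare. No algorithm with polynomially many such queries gives a constant-factor approximation to reward.
\end{corollary}
\begin{proof}
For welfare, combine Lemma~\ref{lem:obj} at $B=B'=1$ with \eqref{eq:alg} and Lemma~\ref{lem:team}. For reward, apply Theorem~\ref{thm:demandlb} with $B=1$ and arbitrarily small $\eps$.
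\end{proof}

\section{Value Queries}\label{sec:value}

In this section we work in the standard model with submodular $f$.

\begin{theorem}[Approximation with Value Queries]\label{thm:valueub}
Let $\eps\in(0,1]$ and $B'=(1+\eps)B\le1$. A deterministic poly-time algorithm with value queries finds a contract of total at most $B'$ in which every CCE has reward at least $\OPT_\rew(B)/(600+24/\eps^2)$. If $B'<1$, the same contract approximates profit and welfare with an additional factor $1/(1-B')$.
\end{theorem}
\begin{proof}
Let $b=(1+\eps/2)B$. Compute a $b$-reply to $\emptyset$ for each agent, and let agent $i$'s reply $R$ have the largest reward $u$. Under the solo contract $(i,B')$, the potential of $R$ is at least $(1-b/B')u\ge\eps u/4$. By Lemma~\ref{lem:pot}, every CCE of this contract has reward at least $\eps u/8$. Also run Lemma~\ref{lem:team} with parameter $B$ to obtain $V$, and return the contract with the larger guarantee.

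Let $S$ be a CCE of a contract of total at most $B$, with lead agent $\ell$. By \eqref{eq:reply} and Lemma~\ref{lem:cost},
\[
u\ge(1-B/b)\,\E f(S_\ell)\ge(\eps/3)\,\E f(S_\ell).
\]
Hence $\E f(S)\le600V+3u/\eps\le(600+24/\eps^2)\max\{V,\eps u/8\}$. The last claim holds because profit and welfare lie between $1-B'$ times the reward and the reward.
\end{proof}

\begin{theorem}[Quadratic Lower Bound]\label{thm:valuelb}
Fix $B\in(0,1]$ and $\eps\in(0,10^{-4}]$. Any randomized algorithm that makes polynomially many value queries and spends at most $(1+\eps)B$ has ratio $\Omega(1/\eps^2)$ for reward, and $\Omega((1-B)/\eps^2)$ for profit and welfare.
\end{theorem}

\paragraph{A Building Block.}
Fix integers $1\le t<k\le m$, and let $r=1-1/k$. Let $A$ be a $k$-subset of an $m$-element set. For a subset $Q$ with $x=|Q\cap A|$ and $y=|Q\setminus A|$, define
\[
g_0(Q)=1-r^{|Q|},\qquad
g_A(Q)=1-r^{\,y+\min\{x,t\}}\Bigl(1-\frac{(x-t)_+}{k}\Bigr).
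\]
The marginal of an element of $A$ is $r^{y+\min\{x,t\}}/k$. The marginal of any other element is $(1-g_A(Q))/k$. These formulas and Bernoulli's inequality give the following.
\begin{enumerate}[label=(G\arabic*),nosep]
\item $g_A$ is monotone and submodular, with marginals at most $1/k$.
\item $g_0\le g_A\le1$, and $g_A(Q)=g_0(Q)$ whenever $x\le t$.
\item If $Q\subseteq A$, then $g_A(Q)\ge(1-t/k)|Q|/k$.
\item For fixed $y$, the function $g_A$ is affine in $x$ on $[t,k]$.
\end{enumerate}
For $p\in(0,1)$, at most $k\ln(1/p)+1$ integers $j\ge0$ satisfy $r^j>p$. Therefore
\begin{equation}\label{eq:area}
\frac1k\sum_{j\ge0}(r^j-p)_+\le(1-p)\Bigl(\ln\frac1p+\frac1k\Bigr).
\end{equation}

\begin{definition}[Strong and Weak Agents]
Let $t$ be a large integer, and set
\[
d=300\eps^2,\quad k=2\lceil t/\eps\rceil,\quad s=\lceil10k/d\rceil,\quad m=2sk,\quad n=\lceil\eps^{-2}\rceil.
\]
Each agent $i$ has two disjoint sets $X_i,Y_i$ of $m$ actions each. An action in $X_i$ costs $(1-\eps)B/k$, and an action in $Y_i$ costs $0.7dB/k$. For $P\subseteq X_i$ and $Q\subseteq Y_i$, the value $h_i(P\cup Q)$ depends on the agent's type:
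\begin{align*}
\text{neutral:}\quad&g_0(P)+d\Bigl(g_0(Q)+\frac{|Q|}{10k}\Bigr),\\
\text{strong, with a $k$-set }A\subseteq X_i:\quad&g_A(P)+d\Bigl(g_0(Q)+\frac{|Q|}{10k}\Bigr),\\
\text{weak, with a $k$-set }A\subseteq Y_i:\quad&g_0(P)-\omega(P)z(Q)+d\Bigl(g_A(Q)+\frac{|Q|}{10k}\Bigr),
\end{align*}
where
\[
\omega(P)=\frac1k\sum_{j=0}^{|P|-1}\bigl(r^j-(1-3\eps)\bigr)_+,
\qquad
z(Q)=\frac{(|Q\cap A|-t)_+}{k-t}.
\]
The reward function is $f(S)=\sum_i\min\{3/4,\,h_i(S_i)\}$.
\end{definition}

By \eqref{eq:area}, $\omega(P)\le3\eps(4\eps+\eps)=d/20$. Since $f$ is additive across agents, each agent's best responses depend only on his own share.

\begin{lemma}\label{lem:vsub}
The function $f$ is monotone and submodular. An agent with share at most $B/2$ is idle in every pure equilibrium.
\end{lemma}
\begin{proof}
For the first claim, only the weak type needs checking. The marginal of an action in $X_i$ is
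\[
\frac1k\Bigl(r^{|P|}-z(Q)\bigl(r^{|P|}-(1-3\eps)\bigr)_+\Bigr).
\]
Since $z\in[0,1]$ is monotone, this is nonnegative and nonincreasing in both $P$ and $Q$.

The marginal of an action in $Y_i$ is $d$ times its marginal in $g_A$, plus $d/(10k)$, minus $\omega(P)$ times its marginal in $z$. Its marginal in $z$ is nondecreasing in $Q$ and lies in $[0,2/k]$, and $\omega$ is monotone. So the whole expression is nonincreasing in $P$ and $Q$. It is nonnegative because $(d/20)(2/k)=d/(10k)$.

For every type, marginals are at most $1/k$ on $X_i$ and at most $1.1d/k$ on $Y_i$. At share at most $B/2$, each action therefore earns strictly less than it costs.
\end{proof}

\begin{lemma}\label{lem:strong}
Every best response of a strong agent at share $B$ has reward at least $1/5$.
\end{lemma}
\begin{proof}
Divide utilities by $B$. By (G1), (G3) and $t/k\le\eps/2$, taking $k/2$ actions from $A$ gives utility at least $\eps/4$. Any set $P\cup Q$ gives utility at most $\eps|P|/k+d$. So a best response has $|P|/k\ge1/4-300\eps\ge0.22$. Its utility is nonnegative, so its reward is at least $(1-\eps)|P|/k\ge1/5$.
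\end{proof}

\begin{lemma}\label{lem:weak}
Every best response of a weak agent at a share $b\in(0,(1+\eps)B]$ has reward at most $1.2d$.
\end{lemma}
\begin{proof}
First ignore the truncation at $3/4$. Let $p=0.7B/b-0.1$ and $p'=(1-\eps)B/b$. Then $p\ge0.59$ and $p'\ge1-2\eps$. The agent's utility, divided by $b$, is
\[
U(P,Q)=g_0(P)-\omega(P)z(Q)-\frac{p'|P|}{k}+d\Bigl(g_A(Q)-\frac{p|Q|}{k}\Bigr).
\]

Suppose that a maximizer has $P\ne\emptyset$, and let $x=|Q\cap A|$. Marginals on $X_i$ are at most $1/k$, so $p'\le1$, which implies $p\le0.61$.

If $x=k$, then $z(Q)=1$ and marginals on $X_i$ are at most $(1-3\eps)/k<p'/k$. Removing an action from $P$ would then help, so no maximizer with $P\ne\emptyset$ has $x=k$. If $t<x<k$, fix $P$ and $|Q\setminus A|$. By (G4), $U$ is affine in $x$ on $[t,k]$ and has an interior maximum. So $x=k$ gives another maximizer, which we have just ruled out.

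Hence $x\le t$, so $z(Q)=0$ and $g_A(Q)=g_0(Q)$. Applying \eqref{eq:area} to each part of $U$ gives
\[
U(P,Q)\le\frac d{20}+0.41d\Bigl(\ln\frac1{0.59}+\frac1k\Bigr)\le0.27d.
\]
But (G3) gives $U(\emptyset,A)\ge d(1-t/k-p)\ge0.38d$, a contradiction.

Every maximizer therefore has $P=\emptyset$. Its utility is nonnegative, so $|Q|/k\le1/p<2$, and its reward is at most $1.2d<3/4$. Truncation does not affect these sets and does not raise the utility of any other set. So it leaves the set of maximizers unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valuelb}]
Make a uniformly random agent strong and all others weak, and choose all hidden sets uniformly and independently. By Lemma~\ref{lem:strong}, budget $B$ supports a pure equilibrium of reward at least $1/5$, and hence of profit and welfare at least $(1-B)/5$.

Fix a query and an agent $i$, whose part of the query is $P\cup Q$. If $|P|\ge2k$ or $|Q|\ge s$, then $h_i\ge3/4$ for all three types, by monotonicity and (G2). Otherwise, both sets have size at most $s$. In that case $h_i$ differs from its neutral value only if the query contains more than $t$ hidden actions of agent $i$. By \eqref{eq:hide}, this has probability at most $(sk/m)^t=2^{-t}$.

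Thus, with probability at least $1-nq2^{-t}$, a deterministic algorithm with $q$ queries returns the same contract as when all agents are neutral. Any contract of total at most $(1+\eps)B$ pays more than $B/2$ to at most two agents. By Lemma~\ref{lem:vsub}, its reward is at most $3/2$. By Lemma~\ref{lem:weak}, it is at most $2.4d$ unless one of these agents is strong. For the contract returned on the neutral instance, that event has probability at most $2/n$.

For fixed $\eps$ we have $|T|=O(t^2)$, so $q$ is polynomial in $t$. For large $t$, the expected reward is therefore at most
\[
2.4d+\tfrac32\bigl(2/n+nq2^{-t}\bigr)\le724\eps^2.\qedhere
\]
\end{proof}

Finally, demand queries cannot be dropped from Theorem~\ref{m:main}. The proof is in Appendix~\ref{app:valuemost}.

\begin{theorem}[Almost Every Budget Is Hard for Value Queries]\label{thm:valuemost}
Fix $K\ge1$ and $\delta>0$. For every budget-feasible randomized algorithm with polynomially many value queries, there is a submodular instance on which its ratio is at least $K$ at all budgets outside a set of measure $\delta$. This holds for each of the three objectives.
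\end{theorem}

\appendix
\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:beyond}}\label{app:beyond}

Let $S$ be a CCE of a contract $\con^\star$ with $|\con^\star|\le B$ and lead agent $\ell$. Let $F=\E f(S_{-\ell})$, and let $w_i$ be as in Lemma~\ref{lem:cost}.

\paragraph{XOS Rewards.}
Let $\theta=5B/6$, and run the given algorithm with costs $c/\theta$. If its profit is positive, its contract has total at most $1$. Multiplying that contract by $\theta$ preserves the equilibrium under the original costs. Return the scaled contract, and let $V$ be the reward of the equilibrium. If the profit is not positive, return the zero contract and $V=0$. It suffices to show that, with costs $c/\theta$, some pure equilibrium has profit at least $F/75$.

The numbers $a_i=\alpha_i^\star/\theta$, for $i\ne\ell$, are each at most $3/5$ and sum to at most $6/5$. Pack them in order into groups of total at most $3/5$, opening a new group only when necessary. Two consecutive groups have total greater than $3/5$, so there are at most three groups. By subadditivity, some group $G$ has $\E f(S_G)\ge F/3$.

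Pay each $i\in G$ the share $\frac54a_i+\frac1{20n}$, and pay nothing to the others. The total is at most $4/5$. By Lemma~\ref{lem:cost}, the expected potential of $S_G$ under costs $c/\theta$ is at least
\[
\E f(S_G)-\frac45\sum_{i\in G}w_i\ \ge\ \frac15\,\E f(S_G)\ \ge\ \frac F{15}.
\]
Lemma~\ref{lem:pot}(i) gives a pure equilibrium of reward at least $F/15$, and hence of profit at least $F/75$.

\paragraph{Subadditive Rewards.}
Let $q=\lceil\sqrt n\rceil$ and $u=\rho(2B/3)$. Inequality \eqref{eq:u} uses only subadditivity, so $\E f(S_i)\le4u$ for all $i\ne\ell$. Lemma~\ref{lem:cost} then gives $\sum_{i\ne\ell}\E c_i(S_i)\le4Bu$.

Following \cite{EFMS26}, split the agents into at most $q$ blocks of size at most $q$. For each block, consider the contract that pays $5B/(6q)$ to each of its members, and find a potential maximizer by a demand query. Let $V$ be the largest of these potentials and $u$, and return the corresponding contract.

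Evaluate each block's potential at the restriction of $S_{-\ell}$ to that block. Summing over blocks and taking expectations gives
\[
qV\ \ge\ F-\frac{4Bu}{5B/(6q)}\ \ge\ F-\frac{24}5\,qV.
\]
Thus $F\le6qV$.\qed

\subsection{Proof of Theorem~\ref{thm:valuemost}}\label{app:valuemost}

Fix a small $\eps\in(0,1/10]$ and a large integer $t$. Set
\[
n_0=\lceil1/\eps\rceil,\qquad M=\lceil2n_0/\eps\rceil,\qquad k=2\lceil2t/\eps^2\rceil,\qquad m=4k^2.
\]
For every integer $j\ge0$ with $B_j:=\eps(1+\eps)^j\le1$, create $n_0$ agents of \emph{level} $j$. Each has $m$ actions, each of cost $M^jB_j/k$. In each level, one uniformly random agent has reward function $M^j\min\{3/4,g_A\}$, where $A$ is a uniformly random $k$-set of his actions. The others have reward function $M^j\min\{3/4,g_0\}$. The function $f$ is the sum over all agents.

Let $\mathcal H$ be the intersection of $(0,1]$ with the union of the intervals $[(1+\eps^2)B_j,(1+\eps)B_j)$. Its complement in $(0,1]$ has measure at most $\eps+\eps^2\sum_jB_j\le3\eps$. Fix $B\in\mathcal H$, lying in the interval of level $j$.

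\paragraph{The Optimum.}
Pay $B$ to the distinguished agent of level $j$, and divide his utility by $BM^j$. Let $\gamma=1-B_j/B$, so that $\gamma\ge\eps^2/2\ge2t/k$. By (G1) and (G3), taking $k/2$ hidden actions gives utility at least $\gamma/4$, while any set $Q$ gives at most $\gamma|Q|/k$. So a best response has at least $k/4$ actions. Its utility is nonnegative, so its reward is at least $M^jB_j/(4B)\ge M^j/5$.

\paragraph{The Algorithm.}
Consider any pure equilibrium of a contract of total at most $B$. An agent of level $j'$ works only if his share is at least $B_{j'}$. So all agents above level $j$ are idle, and at most one agent of level $j$ works. The lower levels contribute at most $2n_0M^{j-1}\le\eps M^j$ in total. In particular, the reward is always at most $M^j$.

If an undistinguished agent of level $j$ takes $l\ge1$ actions, then $r^{l-1}\ge B_j/B\ge1-\eps$, since otherwise he would drop one. His reward is then at most $(\eps+1/k)M^j\le2\eps M^j$.

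By (G2) and \eqref{eq:hide} with $s=2k$, a fixed query distinguishes $\min\{3/4,g_A\}$ from $\min\{3/4,g_0\}$ with probability at most $2^{-t}$. As in the proof of Theorem~\ref{thm:valuelb}, the algorithm therefore pays at least $B_j$ to the distinguished agent of level $j$ with probability at most $1/n_0+o(1)$ as $t\to\infty$. For large $t$, its expected reward is at most $5\eps M^j$, which is at most $25\eps$ times the optimal reward of a pure equilibrium.

\paragraph{Fixing the Instance.}
By symmetry, this optimum is the same for all instances in the distribution. Integrating over $B\in\mathcal H$, we find one instance on which the ratio of expected reward to optimal reward has integral at most $25\eps$. By Markov's inequality, this ratio exceeds $\sqrt\eps$ on a subset of $\mathcal H$ of measure at most $25\sqrt\eps$.

Discard these budgets, the complement of $\mathcal H$, and all budgets above $1-\eps^{1/4}$. Optimal profit and welfare are at least $1-B$ times the optimal reward. So at every remaining budget, the approximation ratio for each objective is at least $\eps^{-1/4}$. The discarded set has measure at most $3\eps+25\sqrt\eps+\eps^{1/4}$. Taking $\eps$ small enough proves the theorem.\qed

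\end{document}
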